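\documentclass{amsart}

\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb,amstext}
\usepackage{mathpazo}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ah}{\widehat{\mathcal{A}}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Exit Moment Spectra by Monotonicity]
{Comparison of exit moment spectra \\ by a monotonicity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the upper and lower bounds of Hurtado, Markvorsen
and Palmer for the $L^1$-moment spectrum of the Brownian exit time from
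extrinsic balls, including the cases of equality. The geometry is used only
once, in the Laplacian estimate behind the isoperimetric inequality for
these balls. All higher moments then follow from Green's formula on the
sublevel sets of a single function. The moment functions of the model space
are never computed, and equality for any moment reduces at once to equality
in the isoperimetric inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Let $D$ be a smooth precompact domain with nonempty boundary in a Riemannian
manifold. The moments of the time at which Brownian motion leaves $D$, as
functions of the starting point, are given by $u_0=1$ and, for $k\geq 1$, by
the solutions of
\begin{equation}\label{eqHierarchy}
\begin{aligned}
\Delta u_k+k\,u_{k-1}&=0 \quad\text{in } D,\\
u_k&=0 \quad\text{on } \partial D,
\end{aligned}
\end{equation}
see \cite{Mc}. By the maximum principle they are positive in $D$. The
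integral of $u_1$ is the torsional rigidity of $D$, the subject of
Saint-Venant's problem.

\begin{definition}[\cite{HMP2}]
The numbers
\[
\Ah_k(D)=\frac{1}{\Vol(\partial D)}\int_D u_k\,dV,\qquad k\geq 0,
\]
form the \emph{extended isoperimetric exit moment spectrum} of $D$.
\end{definition}

Thus $\Ah_0(D)$ is the isoperimetric quotient. For an extrinsic ball $D_R$
in a submanifold, this quotient was compared with that of a ball in a
rotationally symmetric model space in \cite{Pa,MP,HMP1}, building on
Markvorsen's comparison of mean exit times \cite{Ma}. Hurtado, Markvorsen
and Palmer \cite[Theorems 4.1 and 4.2]{HMP2} extended the comparison to
every $\Ah_k$.

Their proof solves \eqref{eqHierarchy} explicitly on the model ball. It
then establishes a convexity inequality for each of the solutions
\cite[Lemma 3.2]{HMP2}, transplants each of them to $D_R$ and estimates its
Laplacian, and compares it pointwise with $u_k$ by induction. The divergence
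theorem concludes the argument. The later treatments of such comparisons
known to us also transplant the whole sequence, see \cite{HMP3,PS,BGP} and
\cite[Section 3]{BMP}. Schwarz symmetrization \cite{Mc,CLM,GP} answers a
different question, in which the model ball is determined by a volume and
not by a radius.

\subsection{A first look at the results and the method}

We prove the two main theorems of \cite{HMP2} under their original
hypotheses, as Theorems \ref{thmLower} and \ref{thmUpper} below. The
argument needs no information about the model solutions of
\eqref{eqHierarchy} beyond the equations which define them.

The isoperimetric upper bound comes from a function $\phi$ on $D_R$ with
\[
\Delta\phi\geq 1,\qquad \|\nabla\phi\|^2\leq Q(\phi),
\]
where the function $Q$ is such that both relations are equalities on the
model ball $B$. Our observation is that these two relations already control
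the whole spectrum. Let $J_k(t)$ be the integral of $u_k$ over $\{\phi<t\}$
divided by $\Vol(D_R)$, minus the same quantity for $B$. Green's formula
gives
\[
J_k(t)\leq Q(t)\,J_k'(t)+k\int_0^t J_{k-1}(\tau)\,d\tau .
\]
So if $J_{k-1}\leq0$, then $J_k$ increases wherever it is positive, and the
boundary condition rules this out. The outcome is
\begin{equation}\label{eqIntroChain}
\frac{\Ah_k(D_R)}{\Ah_k(B)}\leq\frac{\Ah_0(D_R)}{\Ah_0(B)}\leq 1 ,
\end{equation}
which also reduces every case of equality to $k=0$. Reversing the
inequalities gives the lower bounds.

The general statements require the notation of Section \ref{secPre}. Here
are their two principal consequences, which are Theorems 1.2 and 1.3 of
\cite{HMP2}. They are proved in Section \ref{secIntrinsic}.

\begin{theorem}\label{thmMinimal}
Let $P^m$ be a connected, properly immersed minimal submanifold of the
simply connected space form $\mathbb{K}^n(b)$, $b\leq0$. Let $D_R$ be a
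smooth extrinsic ball centered at $p\in P$, and let $B_R^{b,m}$ be a ball of
radius $R$ in $\mathbb{K}^m(b)$. Then
\[
\Ah_k(D_R)\leq\Ah_k(B_R^{b,m})\qquad\text{for all } k\geq0 .
\]
If $b<0$ and equality holds for one $k$, then $P$ is totally geodesic, and
equality holds for all $k$ and all smaller radii.
\end{theorem}

\begin{theorem}\label{thmIntrinsic}
Let $N^n$ be complete with a pole $p$, and let its $p$-radial sectional
curvatures be at least (respectively at most) those of a model space
$M^n_w$. Then the balls $B^N_R$ about $p$ and $B^w_R$ about the center of
$M_w^n$ satisfy
\[
\Ah_k(B^N_R)\geq(\leq)\,\Ah_k(B^w_R)\qquad\text{for all } k\geq0 .
\]
If equality holds for one $k$, then the two balls are isometric, so that
equality holds for all $k$ and all smaller radii.
\end{theorem}

The function $\phi$, its Laplacian estimate (Proposition \ref{propPhi}) and
the resulting case $k=0$ are due to \cite{MP} and \cite[Section 3]{HMP1}; we
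include the proofs. Our contribution is the passage to all $k$ in Lemma
\ref{lemKey}. It adapts two classical ideas: the mean value inequality on
submanifolds \cite{MS}, \cite[Chapter 1]{CM}, and the comparison of
integrals over level sets through an ordinary differential inequality,
familiar from symmetrization \cite{Ba,Va}. For $k=0$ the inequality for
$J_k$ is the known monotonicity of the volume quotient, see for instance
\cite{GM}. The method does not give the pointwise bounds on $u_k$ which are
an intermediate step in \cite{HMP2}.

\section{Preliminaries and Comparison Setting}\label{secPre}

This section fixes the setting, which is that of \cite{MP,HMP1,HMP2}.

\subsection{Extrinsic balls}

Let $N^n$ be a complete manifold with a pole $p$, and let $r$ be the distance
from $p$. Let $P^m$, $m\geq2$, be a connected, unbounded, properly immersed
submanifold through $p$, with normalized mean curvature vector $H_P$. The
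\emph{extrinsic ball} $D_R$ is the component of $\{x\in P: r(x)<R\}$ which
contains $p$. It is precompact, and $r$ vanishes at only finitely many of
its points. On $P\setminus\{r=0\}$ put
\[
\mathcal{C}=-\langle\nabla^N r,H_P\rangle,\qquad \T=\|\nabla^P r\|\leq1 .
\]
We write $K_{p,N}$ for the $p$-radial sectional curvatures of $N$, those of
the planes containing $\nabla^N r$.

\subsection{Model spaces and isoperimetric comparison spaces}

The \emph{model space} $M^m_w$ has the metric $dr^2+w(r)^2d\theta^2$, where
$d\theta^2$ is the metric of the unit $(m-1)$-sphere and $w$ is smooth, with
$w(0)=0$, $w'(0)=1$ and $w>0$ on $(0,R]$. Its radial curvature is $-w''/w$.
We put $\eta_w=w'/w$.

\begin{definition}[\cite{MP}]
Let $g$ and $h$ be smooth on $[0,R]$, with $0<g\leq1$ and $g(0)=1$. Put
$s(r)=\int_0^r dt/g(t)$, and let $\Lambda$ be the solution of
\begin{equation}\label{eqLambda}
(\Lambda wg)'=\Lambda wg\,\frac{m(\eta_w-h)}{g^2},\qquad
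\Lambda(r)\sim r^{m-1}\ \text{ as } r\to0 .
\end{equation}
The \emph{isoperimetric comparison space} $C^m_{w,g,h}$ is the model space
$M^m_W$ defined by $W(s(r))^{m-1}=\Lambda(r)$.
\end{definition}

For $g=1$ we have $s(r)=r$, and if also $h=0$, then $W=w$. The centered ball
$B^W_\sigma$ of radius $\sigma$ in $M^m_W$ has isoperimetric quotient
$q_W(\sigma)=W(\sigma)^{1-m}\int_0^\sigma W^{m-1}$. We shall use the
abbreviations
\begin{equation}\label{eqAbeta}
a(r)=\frac{q_W(s(r))}{g(r)}=\frac{1}{\Lambda(r)g(r)}\int_0^r\frac{\Lambda}{g},
\qquad \beta=m(\eta_w-h)\,a .
\end{equation}

\begin{definition}[\cite{HMP1,HMP2}]
The space $C^m_{w,g,h}$ is \emph{$w$-balanced} if $\beta\geq1$ on $(0,R]$,
that is, if $q_W(s(r))(\eta_w(r)-h(r))\geq g(r)/m$. It is \emph{strictly
$w$-balanced} if $\beta>1$ on $(0,R]$.
\end{definition}

\begin{remark}\label{remCenter}
The last factor in \eqref{eqLambda} is $m/r$ plus a smooth function. Hence
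$\Lambda/r^{m-1}$ and $a/r$ are smooth and positive on $[0,R]$, and
$\beta(0^+)=1$. At its center the metric of $M^m_W$ may be only Lipschitz.
This is harmless: the solutions of \eqref{eqHierarchy} on a model ball are
smooth off the center and have bounded gradient, so the center contributes
no term to Green's formula.
\end{remark}

\subsection{Comparison constellations}

\begin{definition}[\cite{HMP1,HMP2}]
The triple $\{N^n,P^m,C^m_{w,g,h}\}$ is a comparison constellation
\emph{bounded from below} on $[0,R]$ if
\[
K_{p,N}\geq-\frac{w''(r)}{w(r)},\qquad \mathcal{C}\geq h(r),\qquad \T\geq g(r),
\]
and it is \emph{bounded from above} on $[0,R]$ if
\[
K_{p,N}\leq-\frac{w''(r)}{w(r)},\qquad \mathcal{C}\leq h(r),\qquad g=1 .
\]
The first condition in each line is imposed on the part of $N$ where
$0<r\leq R$, and those on $\mathcal{C}$ and $\T$ on the corresponding part
of $P$.
\end{definition}

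\subsection{Laplacian comparison}

We use the Hessian comparison theorem \cite[Theorem A]{GW} in the following
form. If $K_{p,N}\leq(\geq)-w''(r)/w(r)$ for $0<r\leq R$, then on the same
set
\begin{equation}\label{eqHess}
\Hess^N r\geq(\leq)\ \eta_w(r)\bigl(\langle\cdot,\cdot\rangle-dr\otimes dr\bigr).
\end{equation}
Since $\Delta^P r=\operatorname{tr}_{TP}\Hess^N r-m\,\mathcal{C}$, see
\cite{JK}, a constellation bounded from above (respectively below) satisfies
\begin{equation}\label{eqLap}
\Delta^P r\geq(\leq)\ m(\eta_w-h)-\eta_w\T^2 .
\end{equation}

\section{Exit moments on sublevel sets}\label{secLevel}

In this section $D=D_R$ is smooth and $B=B^W_{s(R)}$. Define
\[
\Phi(\sigma)=\int_0^\sigma q_W,\qquad \ell=\Phi(s(R)),\qquad
Q(\Phi(\sigma))=q_W(\sigma)^2 ,
\]
so that $Q>0$ on $(0,\ell]$. Let $\tilde\phi$ be the radial function on $B$
given by $\Phi$. The definition of $q_W$ gives
\begin{equation}\label{eqModel}
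\Delta\tilde\phi=W^{1-m}(W^{m-1}q_W)'=1,\qquad
\|\nabla\tilde\phi\|^2=Q(\tilde\phi).
\end{equation}
Its counterpart on $\overline D$ is
\[
\phi=\Phi(s(r))=\int_0^r a .
\]
We have $0\leq\phi<\ell$ in $D$ and $\phi=\ell$ on $\partial D$. The function
$\phi$ is smooth off the finite set $\{\phi=0\}$, and it is $C^2$ everywhere
because $r^2$ is smooth on $N$ and $a/r$ is smooth on $[0,R]$. From now on
$\nabla$ and $\Delta$ on $D$ are those of $P$.

\begin{proposition}\label{propPhi}
In a constellation bounded from above (respectively below) we have, where
$r>0$,
\begin{equation}\label{eqPhi}
\Delta\phi\geq(\leq)\ 1+(\beta-1)\Bigl(1-\frac{\T^2}{g^2}\Bigr),\qquad
\|\nabla\phi\|^2=Q(\phi)\,\frac{\T^2}{g^2}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eqAbeta}, $(a/w)\cdot\Lambda wg=\int_0^r\Lambda/g$. Differentiating
and using \eqref{eqLambda} gives $a'-\eta_w a=(1-\beta)/g^2$. So by
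\eqref{eqLap},
\[
\Delta\phi=a'\T^2+a\,\Delta r\geq(\leq)\ (a'-\eta_w a)\T^2+\beta
=(1-\beta)\frac{\T^2}{g^2}+\beta .
\]
The second formula follows from $\nabla\phi=a\nabla r$.
\end{proof}

\subsection{The key lemma}

Consider the two ways of relaxing \eqref{eqModel} on $\overline D$:
\begin{align}
\Delta\phi&\geq1\quad\text{and}\quad\|\nabla\phi\|^2\leq Q(\phi),\tag{U}\label{U}\\
\Delta\phi&\leq1\quad\text{and}\quad\|\nabla\phi\|^2\geq Q(\phi).\tag{L}\label{L}
\end{align}
In both cases the critical set of $\phi$ has measure zero. Under \eqref{L}
it is finite. Under \eqref{U} the Hessian of $\phi$ never vanishes, so the
critical set lies locally in a hypersurface $\{\partial_i\phi=0\}$.

\begin{lemma}\label{lemKey}
If \eqref{U} holds, then for all $k\geq0$
\begin{equation}\label{eqChain}
\frac{\Ah_k(D)}{\Ah_k(B)}\leq\frac{\Ah_0(D)}{\Ah_0(B)}\leq1 .
\end{equation}
If \eqref{L} holds, both inequalities are reversed. In either case,
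$\Ah_k(D)=\Ah_k(B)$ for one $k$ implies $\Delta\phi\equiv1$.
\end{lemma}

\begin{proof}
Assume \eqref{U}. The divergence theorem gives
\[
\Vol(D)\leq\int_D\Delta\phi=\int_{\partial D}\|\nabla\phi\|
\leq q_W(s(R))\Vol(\partial D).
\]
This is the second inequality in \eqref{eqChain}, and equality in it forces
$\Delta\phi\equiv1$. So only the first inequality remains to be proved.

Put $I_k(t)=\int_{\{\phi<t\}}u_k$ for $0\leq t\leq\ell$. Let $t$ be a regular
value of $\phi$, as almost every $t$ is by Sard's theorem, or let $t=\ell$.
Green's formula for $u_k$ and $\phi-t$ gives
\begin{equation}\label{eqGreen}
I_k(t)\leq\int_{\{\phi<t\}}u_k\,\Delta\phi
=\int_{\{\phi=t\}}u_k\|\nabla\phi\|+k\int_0^tI_{k-1}.
\end{equation}
Here we used \eqref{eqHierarchy} and the identity
$\int_{\{\phi<t\}}(t-\phi)u_{k-1}=\int_0^tI_{k-1}$; for $k=0$ the last term
of \eqref{eqGreen} is absent. The integral over $\{\phi=t\}$ vanishes if
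$t=\ell$ and $k\geq1$. Moreover, by the coarea formula $I_k$ is absolutely
continuous, and for almost every $t$
\begin{equation}\label{eqCoarea}
\int_{\{\phi=t\}}u_k\|\nabla\phi\|
\leq Q(t)\int_{\{\phi=t\}}\frac{u_k}{\|\nabla\phi\|}=Q(t)\,I_k'(t).
\end{equation}

Define $\tilde I_k$ in the same way on $B$, using $\tilde\phi$. By
\eqref{eqModel} it satisfies \eqref{eqGreen} and \eqref{eqCoarea} with
equality. Hence $J_k=I_k/\Vol(D)-\tilde I_k/\Vol(B)$ satisfies
\begin{equation}\label{eqJ}
J_k(t)\leq Q(t)J_k'(t)+k\int_0^tJ_{k-1}\quad\text{a.e.},\qquad
J_k(\ell)\leq k\int_0^\ell J_{k-1}.
\end{equation}
For $k=0$ the second relation holds because $J_0(\ell)=1-1=0$.

We show by induction that $J_k\leq0$. If $k=0$, or if $J_{k-1}\leq0$, then
\eqref{eqJ} gives $J_k\leq QJ_k'$ a.e.\ and $J_k(\ell)\leq0$. Thus $J_k$
increases on every interval on which it is positive. If it were positive at
some point, it would stay positive up to $\ell$, a contradiction. This
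completes the induction. Finally, $J_k(\ell)\leq0$ says that
$\Ah_k(D)/\Ah_0(D)\leq\Ah_k(B)/\Ah_0(B)$, as required.

Under \eqref{L} all the displayed inequalities are reversed, and the same
induction applies to $-J_k$.
\end{proof}

\section{Lower and Upper bounds for the exit moment spectrum}\label{secMain}

\begin{theorem}[{\cite[Theorem 4.1]{HMP2}}]\label{thmLower}
Let $\{N^n,P^m,C^m_{w,g,h}\}$ be a comparison constellation bounded from
below on $[0,R]$, with $C^m_{w,g,h}=M_W^m$ $w$-balanced. Then
\[
\Ah_k(D_R)\geq\Ah_k(B^W_{s(R)})\qquad\text{for all } k\geq0 .
\]
\end{theorem}

\begin{proof}
The ball $D_R$ is smooth because $\T\geq g>0$. Since $\T\geq g$ and
$\beta\geq1$, \eqref{eqPhi} gives \eqref{L}. Apply Lemma \ref{lemKey}.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.2]{HMP2}}]\label{thmUpper}
Let $\{N^n,P^m,C^m_{w,1,h}\}$ be a comparison constellation bounded from
above on $[0,R]$, with $C^m_{w,1,h}=M_W^m$ $w$-balanced, and let $D_R$ be
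smooth. Then
\[
\Ah_k(D_R)\leq\Ah_k(B^W_R)\qquad\text{for all } k\geq0 .
\]
Suppose that the balance is strict and that equality holds for one
$k\geq0$. Then $D_R$ is a geodesic cone, that is, a union of geodesic
segments of $N$ issuing from $p$, and $\Ah_j(D_\rho)=\Ah_j(B^W_\rho)$ for all
$j\geq0$ and $0<\rho\leq R$.
\end{theorem}

\begin{proof}
Since $\T\leq1=g$ and $\beta\geq1$, \eqref{eqPhi} gives \eqref{U}, and Lemma
\ref{lemKey} gives the inequality.

In the case of equality the lemma gives $\Delta\phi\equiv1$. As $\beta>1$,
\eqref{eqPhi} then forces $\T\equiv1$, that is, $\nabla^Pr=\nabla^Nr$ on
$D_R\setminus\{r=0\}$. So the integral curves of $\nabla^Pr$ are radial
geodesics of $N$. By compactness of $\overline{D_R}$ they run from $r=0$ to
$r=R$, and $D_R$ is a cone. Moreover every $D_\rho$ with $\rho\leq R$ is
smooth and satisfies both \eqref{U} and \eqref{L}. Lemma \ref{lemKey}, with
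$\rho$ in place of $R$, gives equality for all $j$.
\end{proof}

\begin{remark}
For $k\geq1$ the equality statement does not need strict balance, a fact
also implicit in \cite[Lemma 3.2]{HMP2}. Indeed, equality gives
$J_k(\ell)=0$, so $J_{k-1}\equiv0$ by \eqref{eqJ}, and by descent
$J_0\equiv0$. Then $I_0=QI_0'$ a.e., so \eqref{eqCoarea} with $k=0$ is an
equality for almost every $t$. This means $\T\equiv1$, and the proof ends as
before.
\end{remark}

\section{Intrinsic and constant curvature consequences}\label{secIntrinsic}

\begin{proof}[Proof of Theorem \ref{thmMinimal}]
Take $g=1$, $h=0$, and $w(r)=r$ if $b=0$ or
$w(r)=\sinh(\sqrt{-b}\,r)/\sqrt{-b}$ if $b<0$. Then $M^m_W=\mathbb{K}^m(b)$.
Since $w'$ is nondecreasing,
\[
\beta(r)=\frac{m\,w'(r)}{w(r)^m}\int_0^rw^{m-1}
\geq\frac{m}{w(r)^m}\int_0^rw^{m-1}w'=1,
\]
with strict inequality if $b<0$. So Theorem \ref{thmUpper} applies. In the
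case of equality with $b<0$, the points of $P$ near $p$ are joined to $p$ by
geodesics of $\mathbb{K}^n(b)$ which lie in $P$. Hence $P$ coincides near
$p$ with the totally geodesic subspace $\exp_p(T_pP)$. Minimal submanifolds
of a space form are real analytic \cite{Mo}, so the second fundamental form
vanishes on all of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmIntrinsic}]
Take $P=N$, $g=1$ and $h=0$. Now $\T\equiv1$, so \eqref{eqPhi} gives
\eqref{L} (respectively \eqref{U}) whatever the value of $\beta$, and Lemma
\ref{lemKey} gives the inequalities.

In the case of equality we have $\Delta\phi\equiv1$, so \eqref{eqLap} is an
equality. The difference of the two sides of \eqref{eqHess} is then a
semidefinite form with zero trace, hence zero. Writing the metric in polar
coordinates as $dr^2+\gamma_r$, this says that
$\partial_r\gamma_r=2\eta_w\gamma_r$. So $\gamma_r/w(r)^2$ is independent of
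$r$, and letting $r\to0$ shows that it equals $d\theta^2$. Thus $B^N_R$ is
isometric to $B^w_R$.
\end{proof}

\end{document}
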